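\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\textup{(\alph*)}},leftmargin=2.5em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
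\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Asymptotically bell-shaped sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bell-shape, iterated differences, sign changes, generating function, analytic continuation, subharmonic function}
\subjclass[2020]{39A70, 30B40, 31A05, 26A51}

\begin{abstract}
Kwaśnicki and Wszoła described the nonnegative two-sided sequences which tend to zero and whose $n$th difference has exactly $n$ sign changes for every $n$. The generating function of such a sequence, at first defined only on the unit circle, extends holomorphically to $\C \setminus [0, \infty)$. We prove that $n + o(n)$ sign changes suffice for this extension. Only the sign changes in windows $|k| \le R n$ need to be counted, and decay can be replaced by polynomial growth. Conversely, every sequence of polynomial growth whose generating function extends in this way meets the sign condition after a generic multiple of $1 / (1 + |k|)$ is added to it. More generally, a bound of $\sigma n$ sign changes with $\sigma < 2$ forces an extension to an explicit domain which depends only on $\sigma$. The threshold $2$ is sharp, and as $\sigma \to 1$ the domain is optimal up to a constant factor in $\sigma - 1$.
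\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Bell-shape and analytic continuation}

For a real sequence $(a(k) : k \in \Z)$, write $\Delta a(k) = a(k + 1) - a(k)$, and let $S_n(a)$ be the number of sign changes of $\Delta^n a$. If $a$ tends to zero at $\pm\infty$ without vanishing identically, then $S_n(a) \ge n$ by the discrete Rolle's theorem. Such a sequence is called \emph{bell-shaped} if it is nonnegative and $S_n(a) = n$ for all $n$. The corresponding class of functions, studied already by Hirschman~\cite{hirschman}, was determined by Kwaśnicki and Simon~\cite{kwasnicki,ks}. Kwaśnicki and Wszoła treated one-sided sequences in~\cite{kw1} and two-sided ones in~\cite{kw}. Later papers relate these classes to Poisson kernels~\cite{k26a,k26b} and to first passage locations of lattice walks~\cite{wszola1,wszola2}.

Theorem~1.1 of~\cite{kw} identifies bell-shaped sequences with convolutions of a summable Pólya frequency sequence and an absolutely monotone-then-completely monotone sequence which tends to zero. It also characterises them by an exponential representation of the generating function
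\[
 F(z) = \sum_{k = -\infty}^\infty a(k) z^k .
\]
In particular, although the series may diverge everywhere off the unit circle $\T$, the function $F$ extends holomorphically to $\C \setminus [0, \infty)$.

The proof in~\cite{kw} relies on the exact count: it multiplies $\Delta^n a$ by a polynomial of degree $n$ to obtain a nonnegative sequence, and from this a Pick function. In this paper we ask how many sign changes can be allowed before the holomorphic extension is lost. The question is in the spirit of Fabry's theorem~\cite{fabry,eremenko}, which locates singularities from sign changes of Taylor coefficients, and of the theorem of Pólya and Wiener~\cite{pw} on periodic functions whose derivatives oscillate slowly. We find that the excess $S_n(a) - n$ may be unbounded. The extension to the whole slit plane persists as long as the excess is $o(n)$, and an extension to a neighbourhood of $\T \setminus \{1\}$ persists as long as it is at most $(1 - \delta) n$.

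\subsection{Main results}

We call a real sequence $a$ \emph{tempered} if it grows at most polynomially. Its generating function $F$ is then a distribution on $\T$. Given a domain $D \supset \T \setminus \{1\}$, we say that $F$ \emph{extends holomorphically to $D$} if on $\T \setminus \{1\}$ it coincides with a function holomorphic in $D$.

Let $S_n(a; R)$ be the number of sign changes of $(\Delta^n a(k) : |k| \le R n)$. The \emph{oscillation index} of $a$ is
\[
 \sigma(a) = \sup_{R > 0} \, \limsup_{n \to \infty} \frac{S_n(a; R)}{n} \le \limsup_{n \to \infty} \frac{S_n(a)}{n} \, .
\]
Polynomials have index $0$, and we will see that all other tempered sequences have index at least $1$. A tempered sequence with $\sigma(a) = 1$ will be called \emph{asymptotically bell-shaped}. Every nonzero sequence which tends to zero and satisfies $S_n(a) = n + o(n)$ is of this kind. Throughout the paper,
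\[
 b(k) = \frac{1}{1 + |k|} \, .
\]
This sequence is absolutely monotone-then-completely monotone, so by~\cite{kw} it is bell-shaped, and its generating function extends to $\C \setminus [0, \infty)$.

\begin{theorem}
\label{thm:main}
For a tempered sequence $a$ with generating function $F$, the following four statements are equivalent:
\begin{enumerate}
\item\label{main:a} $a$ is the difference of two asymptotically bell-shaped sequences;
\item\label{main:b} $a + \lambda b$ is asymptotically bell-shaped for every $\lambda \in \R$ outside a set of Hausdorff dimension zero;
\item\label{main:c} $\limsup_{n \to \infty} |\Delta^n a(k_n) / \Delta^n b(k_n)|^{1/n} \le 1$ whenever $k_n / n$ converges to a point of $\R \setminus [-1, 0]$;
\item\label{main:d} $F$ extends holomorphically to $\C \setminus [0, \infty)$.
\end{enumerate}
In particular, every asymptotically bell-shaped sequence has property~\ref{main:d}.
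\end{theorem}

The implication \ref{main:a}~$\Rightarrow$~\ref{main:d} is the case $\sigma = 1$ of a result which covers every index below $2$. For $K \ge 1$ let
\[
 D_K = \bigl\{ z \in \C : |1 - z| > K \bigl|1 - |z|\bigr| \bigr\} .
\]
Thus $D_1 = \C \setminus [0, \infty)$, and the domains $D_K$ decrease to $\T \setminus \{1\}$ as $K \to \infty$.

\begin{theorem}
\label{thm:range}
Let $a$ be a tempered sequence which is not a polynomial, and let $\sigma = \sigma(a)$. Then $\sigma \ge 1$. If $\sigma < 2$, then $F$ extends holomorphically to $D_K$, where
\[
 K = 1 + C \, \frac{\sigma - 1}{(2 - \sigma)^2}
\]
and $C$ is an absolute constant.
\end{theorem}

Neither the threshold $2$ nor the factor $\sigma - 1$ can be improved. This remains so when $a$ is positive, tends to zero, and all sign changes are counted.

\begin{theorem}
\label{thm:sharp}
There is an absolute constant $c > 0$ such that each of the following occurs for some positive sequence $a$ which tends to zero at $\pm\infty$.
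\begin{enumerate}
\item\label{sharp:a} We have $S_n(a) \le 2 n + o(n)$, and $S_n(a) = n + o(n)$ along a subsequence, but $F$ is not analytic on any arc of $\T$.
\item\label{sharp:b} Given $\sigma \in (1, 2)$ and $z_0 \in D_1 \setminus D_{1 + c (\sigma - 1)}$, we have $S_n(a) \le \sigma n$ for large $n$, and $F$ is meromorphic in $D_1$ with a pole at $z_0$.
\item\label{sharp:c} Given $\delta \in (0, c)$, we have $S_n(a) \le (2 - \delta) n$ for large $n$, but $F$ does not extend holomorphically to $D_K$ for any $K < c / (\delta \log(1 / \delta))$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the exact common domain of holomorphy for $1 < \sigma < 2$. When $\sigma \le \frac32$, it lies between $D_{1 + 4 C (\sigma - 1)}$ and $D_{1 + c (\sigma - 1)}$. As $\sigma \to 2$, the best value of $K$ grows at least like $(2 - \sigma)^{-1}$, up to a logarithm, and at most like $(2 - \sigma)^{-2}$. The correct exponent is left open.
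\end{remark}

For rapidly decaying sequences the windows play no role.

\begin{corollary}
\label{cor:exp}
Suppose that $a(k)$ decays exponentially as $k \to \pm\infty$. Then $F$ extends holomorphically to $\C \setminus [0, \infty)$ if and only if $S_n(a + \lambda b) = n + o(n)$ for some $\lambda \in \R$. In this case the latter relation holds for all $\lambda$ outside a set of Hausdorff dimension zero.
\end{corollary}

\begin{proof}
There is $\eps > 0$ such that $|\Delta^n a(k)| \le C 2^n e^{-\eps k}$ for $k \ge 0$. By~\eqref{eq:h} and~\eqref{eq:B} below, $|\Delta^n b(k)| \ge (e (1 + k / n))^{-n} / (n + k + 1)$ for $k \ge 0$. The left tail is handled by symmetry. Hence, if $\lambda \ne 0$ and $R$ and $n$ are large, then $S_n(a + \lambda b) = S_n(a + \lambda b; R)$. Now apply Theorem~\ref{thm:main} and the bound $S_n(a + \lambda b) \ge n$.
\end{proof}

Our proofs use potential theory in place of Pick functions. We interpolate $(-1)^{n + k} \Delta^n a(k)$ by an entire function $E_n$, which is closely related to the transform in the inversion formula of~\cite[Section~2.5]{kw}, and we study the subharmonic limits of $n^{-1} \log |E_n(n \xi)|$. Turning few sign changes into many zeroes of an interpolating function is the approach of Faber and Pólya to Fabry's theorem. The passage to subharmonic limits follows Eremenko~\cite{eremenko}.

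The threshold $2$ arises as follows. A sequence other than a polynomial always has about $n$ sign changes of $\Delta^n a$ at distance $O(n)$ from the origin. A singularity of $F$ close to $\T \setminus \{1\}$ requires, for infinitely many $n$, almost $n$ further sign changes far away. Both statements follow from a single estimate in a doubly slit plane, Lemma~\ref{lem:slit}.

\subsection{Examples}

\begin{example}[exceptional values of $\lambda$]
Let $a(k) = (-1)^k / k!$ for $k \ge 0$ and $a(k) = 0$ for $k < 0$. Then $F(z) = e^{-z}$ is entire, but $\Delta^n a(k)$ alternates in sign for all $k \ge -n$, so $\sigma(a) = \infty$. The term $\lambda b$ in Theorem~\ref{thm:main} therefore cannot be dropped.
\end{example}

\begin{example}[entire functions]
Corollary~\ref{cor:exp} applies to the Taylor coefficients of any real entire function. Hence sequences which tend to zero and have $n + o(n)$ sign changes can have generating functions of arbitrarily fast growth. The exponential representation of~\cite{kw}, which gives $\log |F(i y)| = O(y)$ as $y \to \infty$, does not carry over to this class.
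\end{example}

\begin{example}[convolutions]
As noted in~\cite{kw}, a convolution of bell-shaped sequences need not be bell-shaped. By contrast, condition~\ref{main:d} shows that the summable sequences described by Theorem~\ref{thm:main} form an algebra under convolution.
\end{example}

\subsection{Organisation of the paper}

Section~\ref{sec:pre} introduces the functions $E_n$ and their limits, and relates the extension of $F$ to the growth of $\Delta^n a$. Theorems~\ref{thm:range} and~\ref{thm:main} are proved in Section~\ref{sec:proof}. The sequences of Theorem~\ref{thm:sharp} are constructed in Section~\ref{sec:sharp}.

\section{Preliminaries}
\label{sec:pre}

We fix a tempered sequence $a$ and an integer $q \ge 2$ such that $|a(k)| \le C (1 + |k|)^{q - 2}$. Constants may depend on $a$ unless we say otherwise. Logarithms and powers are principal.

It is convenient to use the variable $w = 1 / z$ and the distribution $\Phi(w) = F(1 / w)$. It acts on $f(w) = \sum_k \hat f(k) w^k$ by $\langle \Phi, f \rangle = \sum_k a(k) \hat f(k)$, so that $|\langle \Phi, f \rangle| \le C \|f\|_{C^q(\T)}$. We write
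\[
 u_n(k) = (-1)^n \Delta^n a(k) = \langle \Phi, w^k (1 - w)^n \rangle .
\]
A sign change of $u_n$ is \emph{located at $k$} if $u_n(k) \ne 0$ and the next nonzero term has the opposite sign. Passing to the mirror image $\check a(k) = a(-k)$ replaces $\Phi(w)$ by $\Phi(1 / w)$, and $u_n(k)$ by $(-1)^n u_n(-n - k)$. In particular $\sigma(\check a) = \sigma(a)$. Note also that $D_K$ is invariant under $z \mapsto 1 / z$.

\subsection{Subharmonic functions and potentials}

The \emph{Riesz measure} of a function is its distributional Laplacian divided by $2 \pi$. For $\pi |\im \xi|$ it is the Lebesgue measure $dt$ on $\R$. Apart from Jensen's formula, we need two standard facts.

The first is the compactness principle~\cite[Theorem~4.1.9]{hormander}. Let $W_n$ be subharmonic on $\C$ and locally uniformly bounded above. Then either $W_n \to -\infty$ locally uniformly, or a subsequence converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $W$. Along such a subsequence the Riesz measures converge vaguely, $\limsup W_n = W$ almost everywhere, and
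\begin{equation}
\label{eq:hartogs}
 \limsup W_n(\xi_n) \le W(\xi) \qquad \text{whenever } \xi_n \to \xi .
\end{equation}

The second is the Phragmén--Lindelöf principle. Let $Z$ be subharmonic in a domain whose complement contains a half-line, and let $Z(\xi) \le C \log(2 + |\xi|)$. If $\limsup Z \le M$ at every finite boundary point, then $Z \le M$.

A central role is played by the potential
\[
 h(\xi) = -1 - \int_{-1}^0 \log |\xi - t| \, dt = \re \Bigl( \xi \log \frac{\xi}{1 + \xi} \Bigr) - \log |1 + \xi| .
\]
For $\xi > 0$ we have $h'(\xi) = \log(\xi / (1 + \xi))$, $h''(\xi) = 1 / (\xi (1 + \xi))$, and
\begin{equation}
\label{eq:h}
 h(\xi) = \max_{0 < s < 1} \bigl( \xi \log s + \log(1 - s) \bigr) , \qquad -1 \le h(\xi) + \log(1 + \xi) \le 0 .
\end{equation}
The maximum is attained at $s = \xi / (1 + \xi)$. For $k \ge 0$ let
\[
 B(n, k) = (-1)^n \Delta^n b(k) = \int_0^1 s^k (1 - s)^n ds = \frac{n! \, k!}{(n + k + 1)!} \, .
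\]
Since $\binom{n + k}{k} s^k (1 - s)^n \le 1$, formula~\eqref{eq:h} gives
\begin{equation}
\label{eq:B}
 \frac{e^{n h(k / n)}}{n + k + 1} \le B(n, k) \le e^{n h(k / n)} .
\end{equation}

For $s \ge 0$ and $y \in \R$ we define
\[
 g_s(y) = s \log s - s - \int_{-s/2}^{s/2} \log |t + i y| \, dt , \qquad \gamma_s(y) = g_s(y) + \pi |y| .
\]
Both functions are homogeneous of degree one in $(s, y)$, and $g_1(y) = h(-\frac12 + i y) \le g_1(0) = \log 2$. For $s > 0$, a direct calculation shows that
\begin{equation}
\label{eq:gamma}
 \gamma_s(y) = \max_{|t| < \pi} \bigl( t y + s \log(2 \cos \tfrac{t}{2}) \bigr) .
\end{equation}
Finally, $g_0 = 0$ and $\partial_s g_s(y) = \log s - \log |\frac{s}{2} + i y|$, so
\begin{equation}
\label{eq:g}
 g_s(y) - g_r(y) \le (s - r) \log(s / |y|) \qquad \text{when } 0 \le r \le s .
\end{equation}

\subsection{Interpolation of iterated differences}

For $n > 2 q$ and $x \in \C$, the function $(-w)^x (1 - w)^n$ belongs to $C^q(\T)$, and we set
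\[
 E_n(x) = \langle \Phi, (-w)^x (1 - w)^n \rangle .
\]
This is a real entire function with $E_n(k) = (-1)^k u_n(k)$. For the mirror image of $a$ it becomes $E_n(-n - x)$.

\begin{lemma}
\label{lem:E}
The functions $E_n$ have the following properties.
\begin{enumerate}
\item\label{E:a} $|E_n(x)| \le C (n + |x|)^q \exp(\gamma_{n - q}(\im x))$.
\item\label{E:b} If $k_1 < k_2$ are integers and $u_n$ changes sign $s$ times on $[k_1, k_2]$, then $E_n$ has at least $k_2 - k_1 - s$ zeroes in $[k_1, k_2]$, counted with multiplicity.
\item\label{E:c} For $l \ge 2$ there is a function $\omega_l$ with $0 \le \omega_l \le \exp(-\gamma_{l - 1})$ such that, for $m = n + l$ and $x \in \R$,
\begin{equation}
\label{eq:smooth}
 E_n(x) = \int_{-\infty}^\infty E_m(x - \tfrac{l}{2} + i y) \, \omega_l(y) \, dy .
\end{equation}
The modulus of the integrand is at most $C (m + |x| + |y|)^q (m / |y|)^{n - q + 1}$.
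\end{enumerate}
\end{lemma}

\begin{proof}
Put $w = -e^{i t}$ with $|t| < \pi$, so that $(-w)^x (1 - w)^n = e^{i t x} (1 + e^{i t})^n$. The derivatives of this function of order at most $q$ are bounded by $C (n + |x|)^q e^{-t \im x} (2 \cos \frac{t}{2})^{n - q}$. Together with~\eqref{eq:gamma}, this gives~\ref{E:a}.

Part~\ref{E:b} is Lemma~1 of~\cite{eremenko}. For completeness, let $u_n(k)$ and $u_n(k')$ be consecutive nonzero terms. Then $E_n$ vanishes at the $k' - k - 1$ integers in $(k, k')$. If the two terms have equal signs, then $E_n(x) / \sin(\pi x)$ has consecutive simple poles at $k$ and $k'$ with residues of equal signs. It therefore vanishes in $(k, k')$, which yields one more zero of $E_n$. Summation proves~\ref{E:b}.

For~\ref{E:c}, let $\omega_l$ be the $l$th convolution power of $\omega_1(y) = (2 \cosh(\pi y))^{-1}$. When $|t| < \pi$, we have $e^{t y} \omega_1(y) \le 1$ and $\int e^{t y} \omega_1(y) dy = (2 \cos \frac{t}{2})^{-1}$. Hence $e^{t y} \omega_l(y) \le (2 \cos \frac{t}{2})^{1 - l}$, and~\eqref{eq:gamma} gives the bound on $\omega_l$. Moreover,
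\[
 (-w)^{x - l/2 + i y} (1 - w)^m = (-w)^x (1 - w)^n e^{-t y} (2 \cos \tfrac{t}{2})^l ,
\]
and the integral of this expression against $\omega_l(y) dy$ equals $(-w)^x (1 - w)^n$. By the proof of~\ref{E:a} and by~\eqref{eq:g}, the $C^q(\T)$ norm of the integrand is at most $C (m + |x| + |y|)^q (m / |y|)^{n - q + 1}$. This is integrable at infinity because $n > 2 q$, so $\Phi$ may be applied under the integral sign.
\end{proof}

\begin{lemma}
\label{lem:lower}
If $a$ is not a polynomial, then there is $C_a > 0$ such that, for large $n$,
\[
 \max \{ |u_n(k)| : |k| \le C_a n \} \ge e^{-C_a n} .
\]
\end{lemma}

\begin{proof}
Let $v = \frac14 (1 - w)(1 - w^{-1})$, which takes values in $[0, 1]$ on $\T$. The distribution $\Phi$ is not supported at $1$. Thus there are an integer $R > 2$ and $\chi \in C^\infty(\T)$ such that $\chi = 0$ where $v \le 2 / R$, and $\langle \Phi, \chi \rangle \ne 0$. Let $\chi_n$ be the $n$th partial sum of the Fourier series of $\chi$, and let
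\[
 T_n = \sum_{j = n}^{R n} \binom{R n}{j} v^j (1 - v)^{R n - j} .
\]
On $\T$ we have $0 \le T_n \le \min\{1, 2^{R n} v^n\}$, and Chernoff's bound gives $1 - T_n \le e^{-n/4}$ where $v \ge 2 / R$. Therefore $\chi_n (1 - T_n)$ is a Laurent polynomial of degree $O(n)$ whose supremum on $\T$ decays faster than any power of $n$. Since $a$ is tempered, $\langle \Phi, \chi_n T_n \rangle \to \langle \Phi, \chi \rangle \ne 0$.

On the other hand, $\chi_n T_n = (1 - w)^n Q_n$, where $Q_n$ is a Laurent polynomial with exponents $|k| \le (R + 1) n$, and $|Q_n| \le C 2^{R n}$ on $\T$. The lemma follows from the identity $\langle \Phi, \chi_n T_n \rangle = \sum_k \hat Q_n(k) u_n(k)$.
\end{proof}

\subsection{Limit pairs}

Suppose that $a$ is not a polynomial. Let $W_n(\xi) = n^{-1} \log |E_n(n \xi)|$, and let $\nu_n$ be the measure with an atom of mass $1 / n$ at $k / n$ for each sign change of $u_n$ located at $k$. By Lemmas~\ref{lem:E}\ref{E:a} and~\ref{lem:lower}, every subsequence has a further subsequence along which $W_n$ converges in $L^1_{\mathrm{loc}}$ to a subharmonic function $W$, and $\nu_n$ converges vaguely to a measure $\nu$. We then put
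\[
 V(\xi) = W(\xi) - \pi |\im \xi|
\]
and call $(V, \nu)$ a \emph{limit pair}. Clearly $0 \le \nu(dt) \le dt$ and $\nu(\R) \le \sigma(a)$.

\begin{lemma}
\label{lem:pair}
If $a$ is not a polynomial and $\sigma(a) < \infty$, then every limit pair has the following properties.
\begin{enumerate}
\item\label{pair:a} $V(\xi) \le g_1(\im \xi)$ for all $\xi$, and $V(x) \ge -C_a$ for some $x \in [-C_a, C_a]$.
\item\label{pair:b} The Riesz measure of $V$ is $\rho - \nu$, where $\rho \ge 0$ and $\rho(\C) \le \nu(\R) - 1$. In particular, $\sigma(a) \ge 1$.
\item\label{pair:c} Up to an additive constant, $V(\xi)$ equals $\int \log \frac{|\xi - \zeta|}{1 + |\zeta|} \, (\rho - \nu)(d\zeta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~\ref{pair:a} follows from Lemma~\ref{lem:E}\ref{E:a}, Lemma~\ref{lem:lower} and~\eqref{eq:hartogs}.

By Lemma~\ref{lem:E}\ref{E:b}, the Riesz measure of $W$ gives mass at least $|I| - \nu(I)$ to every compact interval $I \subset \R$. It therefore dominates $dt - \nu(dt)$, which means that $\rho \ge 0$. By~\eqref{eq:g}, $V(\xi) \le -\log |\im \xi|$, so the mean of $V$ over the circle $|\xi| = r$ is at most $\log(2 / r)$. By Jensen's formula, this mean differs by a constant from $\int_1^r (\rho - \nu)(\{|\xi| \le t\}) \, t^{-1} dt$. Letting $r \to \infty$, we obtain $\rho(\C) - \nu(\R) \le -1$.

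The mean over $|\xi| = r$ of the absolute value of the integral in~\ref{pair:c} is $O(\log r)$, and $V$ is bounded above. The difference of the two functions is thus a harmonic function whose positive part has circular means $O(\log r)$. Such a function is constant.
\end{proof}

\subsection{Holomorphic extension and growth of differences}

Put $\xi = w / (1 - w)$ and $2 \xi + 1 = \cosh t$. Then $w = \tanh^2(t / 2)$ and
\[
 \frac{1 - |w|}{|1 - w|} = |1 + \xi| - |\xi| = \cos(\im t) .
\]
Thus $D_K$ corresponds to the region between the two branches of a hyperbola,
\[
 H_K = \bigl\{ \xi \in \C : \bigl| |1 + \xi| - |\xi| \bigr| < 1 / K \bigr\} .
\]
It is connected, it contains the line $\re \xi = -\frac12$, and $H_K \cap \R \subset (-1, 0)$. For $1 < K \le \infty$, let $\Gamma_K$ be the curve $\{w \ne 1 : 1 - |w| = |1 - w| / K\}$, oriented anticlockwise. It is traced by $t = \alpha + i \beta$, where $\alpha \in \R$ and $\beta = \arccos(1 / K)$. In particular, $\Gamma_\infty = \T \setminus \{1\}$.

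\begin{lemma}
\label{lem:contour}
Suppose that $F$ extends holomorphically to $D_K$. Let $K < K' \le \infty$ and $N > 0$, and let $X \subset \C$ be compact. For small $\eta > 0$, put $\Gamma = \Gamma_{K'} \cap \{|w - 1| \ge \eta\}$. Then there are real entire functions $A_n$ such that $A_n(k) = u_n(k)$ for $k \in \Z$ and, uniformly in $x \in n X$,
\begin{align}
\label{eq:contour:E}
 E_n(x) & = \frac{1}{2 \pi i} \int_\Gamma \Phi(w) (-w)^x (1 - w)^n \, \frac{dw}{w} + O(e^{-N n}) , \\
\label{eq:contour:A}
 A_n(x) & = \frac{1}{2 \pi i} \int_\Gamma \Phi(w) w^x (1 - w)^n \, \frac{dw}{w} + O(e^{-N n}) .
\end{align}
\end{lemma}

\begin{proof}
Choose a real $\chi \in C^\infty(\T)$ with $\chi(\bar w) = \chi(w)$, equal to $1$ near $1$, and supported in $|w - 1| < \eta$. Let $f \in C^q(\T)$ be holomorphic in $\C \setminus [0, \infty)$. Then $\langle \Phi, (1 - \chi) f \rangle$ is an ordinary integral. Within $D_K$, the arc $\T \cap \{|w - 1| \ge \eta\}$ can be deformed into $\Gamma$ together with two arcs of the circle $|w - 1| = \eta$. Hence
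\begin{equation}
\label{eq:split}
 \langle \Phi, f \rangle = \frac{1}{2 \pi i} \int_\Gamma \Phi(w) f(w) \, \frac{dw}{w} + \Lambda(f) .
\end{equation}
Here $\Lambda(f)$ is the sum of $\langle \Phi, \chi f \rangle$, the integrals over the two connecting arcs, and the part of $\langle \Phi, (1 - \chi) f \rangle$ which comes from $|w - 1| \le \eta$.

The right-hand side of~\eqref{eq:split} also makes sense for $f(w) = w^x (1 - w)^n$, and we take it as the definition of $A_n(x)$. This function is entire, it is real on $\R$ by symmetry, and $A_n(k) = u_n(k)$ by~\eqref{eq:split}. For $f(w) = (\pm w)^x (1 - w)^n$ and $\eta \le \frac12$, we have $|\Lambda(f)| \le C_\eta (n + |x|)^q e^{5 |x|} \eta^{n - q}$. This is $O(e^{-N n})$ on $n X$ if $\eta$ is small.
\end{proof}

Let $\kappa^+(a)$ be the supremum of the numbers
\[
 \limsup_{n \to \infty} \frac{1}{n} \log |u_n(k_n)| - h(\xi)
\]
over all $\xi > 0$ and all integer sequences with $k_n / n \to \xi$. We set
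\[
 \kappa(a) = \max \{0, \kappa^+(a), \kappa^+(\check a)\} .
\]
The sufficiency part of the next result is a variant of analytic continuation by Euler's series transformation; see~\cite{pringsheim} for the classical method.

\begin{proposition}
\label{prop:kappa}
For $K \ge 1$, the function $F$ extends holomorphically to $D_K$ if and only if $\kappa(a) \le \log K$.
\end{proposition}

\begin{proof}
By~\eqref{eq:h}, we have $|w|^\xi |1 - w| \le K' e^{h(\xi)}$ for $w \in \Gamma_{K'}$ and $\xi > 0$. Necessity thus follows from~\eqref{eq:contour:A}, applied to $a$ and $\check a$ with $K'$ close to $K$.

Suppose that $\kappa(a) \le \log K$. For $|w| > 1$ and $n, k \ge 0$, define
\[
 \Phi_{n, k}(w) = (1 - w)^{-n} \sum_{j \ge k} u_n(j) w^{-j} , \qquad R_{n, k} = \Phi_{0, 0} - \Phi_{n, k} .
\]
Since $u_{n + 1}(j) = u_n(j) - u_n(j + 1)$, we have
\[
 R_{n, k + 1} - R_{n, k} = \frac{u_n(k)}{w^k (1 - w)^n} \, , \qquad R_{n + 1, k} - R_{n, k} = \frac{w}{w - 1} \, \frac{u_n(k)}{w^k (1 - w)^n} \, .
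\]
So $R_{n, k}$ is a rational function, holomorphic in $\C \setminus \{0, 1\}$. For $\xi > 0$ let
\[
 \Omega_\xi = \{ w : h(\xi) + \log K < \xi \log |w| + \log |1 - w| \} .
\]
On compact subsets of $\Omega_\xi$, the above increments are exponentially small when $k = n \xi + O(1)$. Hence $R_{n, \lfloor n \xi \rfloor}$ converges locally uniformly in $\Omega_\xi$.

If $w \in \Omega_\xi \cap \Omega_{\xi'}$, then convexity of $h$ shows that the increments are exponentially small uniformly for $k / n$ between $\xi$ and $\xi'$. The two limits therefore agree at $w$, and we obtain a holomorphic function on $\Omega = \bigcup_\xi \Omega_\xi$.

The set $\Omega$ contains every $w \ne 1$ with $|w| \ge 1$ (take $\xi$ large), and every $w \in D_K$ with $|w| < 1$ (take $\xi = |w| / (1 - |w|)$). For $|w| > 3$, the bound $|u_n(j)| \le C 2^n (1 + n + j)^q$ gives $\Phi_{n, \lfloor n \xi \rfloor}(w) \to 0$. The limit function is thus a continuation of $\Phi_{0, 0}$ to $\{|w| > 1\} \cup D_K$. The same argument for $\check a$ continues $\sum_{j < 0} a(j) w^{-j}$ to $\{|w| < 1\} \cup D_K$. Finally, $\Phi$ is the sum of the distributional boundary values of these two series.
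\end{proof}

\subsection{Two consequences of holomorphic extension}

\begin{lemma}
\label{lem:saddle}
Suppose that $a$ is not a polynomial, $\sigma(a) < \infty$, and $F$ extends holomorphically to $D_K$. Then $V = h$ in $H_K$ for every limit pair $(V, \nu)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that $V \le h$ in $H_K$. Let $\xi \in H_K$ satisfy $\re \xi > -\frac12$ and $\im \xi > 0$. Write $2 \xi + 1 = \cosh t_0$, where $t_0 = \alpha_0 + i \beta$, $\alpha_0 > 0$ and $0 < \beta < \frac{\pi}{2}$. Then $K' = 1 / \cos \beta > K$. For $w = \tanh^2(t / 2)$ and $t = \alpha + i \beta$, we have
\[
 \frac{d}{d\alpha} \log |(-w)^\xi (1 - w)| = \re \frac{\cosh t_0 - \cosh t}{\sinh t} \, .
\]
This has the same sign as
\[
 (\cosh \alpha_0 - \cosh \alpha) \sinh \alpha \cos^2 \beta + (\sinh \alpha_0 - \sinh \alpha) \cosh \alpha \sin^2 \beta ,
\]
which for $\alpha \ge 0$ is the sign of $\alpha_0 - \alpha$. Replacing $\alpha > 0$ by $-\alpha$ conjugates $w$. This decreases $|(-w)^\xi|$, because $\im \xi > 0$ and $\Arg(-w) < 0$. So the maximum of $\log |(-w)^\xi (1 - w)|$ over $\Gamma_{K'}$ is attained at $w = \xi / (1 + \xi)$, and it equals $h(\xi) + \pi \im \xi$.

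By~\eqref{eq:contour:E}, $\limsup W_n(\xi) \le h(\xi) + \pi |\im \xi|$. Conjugation and the mirror image extend this bound to almost all $\xi \in H_K$. Hence $V \le h$ almost everywhere in $H_K$. The sub-mean value property of $W$ gives $V \le h$ everywhere in $H_K$.

\emph{Step 2.} To find a point of equality, we use Laplace's method, as in the inversion formula of~\cite[Section~2.5]{kw}. Choose $|t_1| < \pi$ with $\Phi(-e^{i t_1}) \ne 0$, and let $y = -\frac12 \tan \frac{t_1}{2}$. Formula~\eqref{eq:contour:E} with $K' = \infty$ reads
\[
 E_n(-\tfrac{n}{2} + i n y) = \frac{1}{2 \pi} \int_J \Phi(-e^{i t}) (2 e^{-t y} \cos \tfrac{t}{2})^n dt + O(e^{-N n}) ,
\]
where $J \subset (-\pi, \pi)$ is a compact interval with $t_1$ in its interior. The function $2 e^{-t y} \cos \frac{t}{2}$ is positive, and it attains its maximum $e^{\gamma_1(y)}$ only at $t_1$. Thus $W_n(-\frac12 + i y) \to \gamma_1(y)$. By~\eqref{eq:hartogs}, $V(-\frac12 + i y) \ge g_1(y) = h(-\frac12 + i y)$.

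\emph{Step 3.} In $H_K$, the Riesz measure of $V - h$ is $\rho + (dt - \nu) \ge 0$. The maximum principle now gives $V - h = 0$ there.
\end{proof}

The second lemma says that sign changes cannot accumulate near a place where $|u_n|$ is almost as large as Proposition~\ref{prop:kappa} allows.

\begin{lemma}
\label{lem:jensen}
For every $K_0 \ge 1$ there is a constant $C_0$, depending only on $K_0$, with the following property. Suppose that $F$ extends holomorphically to $D_K$, where $1 \le K = e^\kappa \le K_0$. Let $\xi > 0$ satisfy $P = \xi (1 + \xi) > \kappa$. Assume that along some subsequence $\nu_n \to \nu$, $k_n / n \to \xi$, and
\[
 \liminf \frac{1}{n} \log |u_n(k_n)| \ge h(\xi) + \kappa_1 .
\]
Then, for $0 < r \le \xi / C_0$,
\[
 \int_\R \log^+ \frac{r}{|t - \xi|} \, \nu(dt) \le \kappa - \kappa_1 + C_0 \biggl( r \sqrt{\frac{\kappa}{P}} + \frac{r^2}{P} \biggr) .
\]
\end{lemma}

\begin{proof}
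In this proof the constants depend only on $K_0$. Take $K' \in (K, 2 K_0)$ with $\log K' < P$, and put $M = (K'^2 - 1)^{1/2} \le C (\log K')^{1/2}$. Then both $M$ and $M / \sqrt{P}$ are bounded. For $w \in \Gamma_{K'}$ and $s = |w|$, the identity $|1 - w|^2 = (1 - s)^2 + 4 s \sin^2(\frac12 \Arg w)$ yields
\begin{equation}
\label{eq:arg}
 |\Arg w| \le \pi \bigl|\sin(\tfrac12 \Arg w)\bigr| = \pi M \sinh(\tfrac12 \log \tfrac{1}{s}) .
\end{equation}
Let $s_1 = \xi / (1 + \xi)$ and $\ell = \log(s / s_1)$. At $s = s_1$ the hyperbolic sine equals $S = 1 / (2 \sqrt{P})$, and for $|\ell| \le 1$ it is at most $S + (1 + S) |\ell|$. For $|\ell| > 1$ we simply use $|\Arg w| \le \pi |\ell|$. Altogether,
\[
 |\log(w / s_1)| \le \pi M S + C_1 |\ell| \qquad \text{for } w \in \Gamma_{K'} .
\]
Suppose that $C_1 r \le \xi / 2$ and $|\zeta| \le r$. Using~\eqref{eq:h}, the equality $h'(\xi) = \log s_1$, and the bound $h'' \le 4 / P$ on $[\xi / 2, \infty)$, we find that on $\Gamma_{K'}$
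\begin{align*}
 \log |w^{\xi + \zeta} (1 - w)| - \re \zeta \log s_1
 & \le \log K' + \pi M S r + \xi \log s + C_1 r |\ell| + \log(1 - s) \\
 & \le \log K' + \pi M S r + \max_\pm \bigl( h(\xi \pm C_1 r) \mp C_1 r h'(\xi) \bigr) \\
 & \le \log K' + \pi M S r + h(\xi) + 2 C_1^2 r^2 / P .
\end{align*}
The term $\re \zeta \log s_1$ has mean zero over $|\zeta| = r$. By~\eqref{eq:contour:A} with $N$ large, the mean of $n^{-1} \log |A_n|$ over the circle $|x - k_n| = r n$ is therefore at most the last expression plus $o(1)$.

A sign change of $u_n$ located at $k$ produces a zero of $A_n$ in $(k, k + 1]$, and $A_n(k_n) = u_n(k_n)$. Jensen's formula gives, in the limit,
\[
 \int_\R \log^+ \frac{r}{|t - \xi|} \, \nu(dt) \le \log K' - \kappa_1 + \pi M S r + 2 C_1^2 r^2 / P .
\]
It remains to let $K'$ decrease to $K$.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

By Proposition~\ref{prop:kappa}, Theorem~\ref{thm:range} amounts to a bound on $\kappa(a)$. We first obtain a bound for all $\sigma(a) < 2$, and then refine it for $\sigma(a)$ close to $1$. The converse part of Theorem~\ref{thm:main} comes last.

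\subsection{Oscillation index less than two}

\begin{lemma}
\label{lem:slit}
Let $(V, \nu)$ be a limit pair of a sequence with $\sigma(a) \le 2$. Let $x \in \R$, $L, Y > 0$ and $0 < \theta \le 1$, and suppose that $\theta_0 = \nu([x - L, x + L]) \le \theta$. Then, for $|y| < Y$,
\[
 V(x + i y) - g_\theta(y) \le -(1 - \theta) \log Y + \frac{2 Y}{L} - (\theta - \theta_0) \, G(y, \tfrac{\theta}{2}) ,
\]
where $G(y, t) = \artanh \sqrt{(Y^2 - y^2) / (Y^2 + t^2)}$.
\end{lemma}

\begin{proof}
Let $\Omega = \C \setminus \{x + i y : |y| \ge Y\}$. The map $s \mapsto x + Y \sinh s$ takes the strip $|\im s| < \frac{\pi}{2}$ conformally onto $\Omega$. It follows that $G(y, t)$ is the Green function of $\Omega$ at the points $x + i y$ and $x + t$. It decreases in $|t|$, and
\[
 G(y, t) \le G(0, t) = \arsinh(Y / |t|) \le Y / |t| .
\]
Consider the function
\[
 Z(\xi) = V(\xi) - \theta \log \theta + \theta + \int_{-\theta/2}^{\theta/2} \log |\xi - x - t| \, dt .
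\]
We have $Z(\xi) \le C \log(2 + |\xi|)$. By Lemma~\ref{lem:pair}\ref{pair:a} and~\eqref{eq:g},
\begin{equation}
\label{eq:onslit}
 Z(x + i y) = V(x + i y) - g_\theta(y) \le -(1 - \theta) \log |y| \qquad \text{for } y \ne 0 .
\end{equation}

Subtract from $Z$ the Green potential of $\nu$, and add the Green potential of the Lebesgue measure on $[x - \frac{\theta}{2}, x + \frac{\theta}{2}]$. Both potentials are continuous and nonnegative, and the second is bounded and vanishes on $\partial \Omega$. The resulting function is subharmonic in $\Omega$ by Lemma~\ref{lem:pair}\ref{pair:b}. By~\eqref{eq:onslit} and the Phragmén--Lindelöf principle, it is at most $-(1 - \theta) \log Y$. Thus
\[
 Z(x + i y) \le -(1 - \theta) \log Y + \int_\R G(y, t - x) \, \nu(dt) - \int_{-\theta/2}^{\theta/2} G(y, t) \, dt .
\]
The part of the first integral over $|t - x| > L$ is at most $2 Y / L$. Since $\nu(dt) \le dt$ and $G$ decreases in $|t|$, the remaining part is at most $\int_{-\theta_0/2}^{\theta_0/2} G(y, t) \, dt$. This proves the lemma.
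\end{proof}

\begin{theorem}
\label{thm:two}
If $a$ is not a polynomial and $\delta = 2 - \sigma(a) > 0$, then $e^{\kappa(a)} \le C \delta^{-2}$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pair}\ref{pair:b}, $\delta \le 1$. Put $\theta = 1 - \delta / 2$. In the first two steps we assume that, for some $L_0 \ge 1$,
\begin{equation}
\label{eq:central}
 \nu([-L_0, L_0]) \ge \theta \qquad \text{for every limit pair } (V, \nu) .
\end{equation}

\emph{Step 1.} By~\eqref{eq:central}, the mass of $\nu$ outside $[-L_0, L_0]$ is at most $\sigma(a) - \theta = \theta$. For $x \ge 2 L_0$ we may therefore apply Lemma~\ref{lem:slit} with $L = x / 2$ and $Y = (1 - \theta) L = \delta x / 4$. Using also~\eqref{eq:onslit} for $|y| \ge Y$, we obtain
\begin{equation}
\label{eq:line}
 V(x + i y) - g_\theta(y) \le (1 - \theta)(2 - \log Y) \qquad \text{for all } y \in \R .
\end{equation}

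\emph{Step 2.} We transfer this bound to differences of lower order. Let $k_n / n \to \xi \ge 10 L_0 / \delta$. Put $m = \lfloor 2 n / \delta \rfloor$ and $l = m - n$. Then $n / m \to 1 - \theta$, $l / m \to \theta$, and
\[
 \frac{k_n - l / 2}{m} \to x = \frac{\delta \xi - \theta}{2} \ge \frac{\delta \xi}{4} \ge 2 L_0 .
\]
Let $Y = \delta x / 4 \ge \delta^2 \xi / 16$. Any subsequence can be refined so that the indices $m$ define a limit pair $(V, \nu)$. Along the refined subsequence we estimate $|u_n(k_n)| = |E_n(k_n)|$ by~\eqref{eq:smooth}.

By~\eqref{eq:hartogs}, \eqref{eq:line} and the bound $\omega_l \le \exp(-\gamma_{l - 1})$, the integral over $|y| \le m Y$ is at most
\[
 \exp\bigl( m (1 - \theta)(2 - \log Y) + o(n) \bigr) = \exp\bigl( n (2 - \log Y) + o(n) \bigr) .
\]
By the last statement of Lemma~\ref{lem:E}\ref{E:c}, the integral over $|y| > m Y$ is $O(m^{q + 1} Y^{-n})$. In view of~\eqref{eq:h},
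\[
 \limsup_{n \to \infty} \frac{1}{n} \log |u_n(k_n)| - h(\xi) \le 3 + \log \frac{16 (1 + \xi)}{\delta^2 \xi} \le 3 + \log \frac{32}{\delta^2} \, .
\]
When $0 < \xi < 10 L_0 / \delta$, the bound $|u_n(k)| \le C 2^n (1 + n + |k|)^q$ shows that the left-hand side is at most $1 + \log 2 + \log(1 + 10 L_0 / \delta)$. Hence~\eqref{eq:central} implies that, with an absolute constant $C$,
\begin{equation}
\label{eq:L0}
 e^{\kappa^+(a)} \le C \max\{\delta^{-2}, L_0 \delta^{-1}\} .
\end{equation}

\emph{Step 3.} We now establish~\eqref{eq:central}. Lemma~\ref{lem:slit}, with $\theta$ replaced by $1$ and with $y = 0$, gives
\begin{equation}
\label{eq:mass}
 1 - \nu([x - L, x + L]) \le \frac{\log 2 - V(x) + 2 Y / L}{\arsinh(2 Y)} \, .
\end{equation}
If the left-hand side is negative, this holds trivially, as $V \le \log 2$. Take $x$ from Lemma~\ref{lem:pair}\ref{pair:a}, and take $Y = L$ large. We obtain~\eqref{eq:central} with some $L_0$ which depends on $a$. The same applies to $\check a$, so $\kappa(a) < \infty$ by~\eqref{eq:L0}.

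\emph{Step 4.} By Proposition~\ref{prop:kappa}, $F$ extends to some $D_K$. Lemma~\ref{lem:saddle} then gives $V(-\frac12) = \log 2$ for every limit pair. We use~\eqref{eq:mass} again, now with $x = -\frac12$, $Y = 1$ and $L = 4 / \delta$. It shows that~\eqref{eq:central} holds with $L_0 = 5 / \delta$. The theorem follows from~\eqref{eq:L0}, applied to $a$ and $\check a$.
\end{proof}

\subsection{Oscillation index close to one}

\begin{theorem}
\label{thm:one}
If $a$ is not a polynomial and $\eps = \sigma(a) - 1 \le \frac12$, then $\kappa(a) \le C \eps$ with an absolute constant $C$.
\end{theorem}

\begin{proof}
Write $\kappa = \kappa(a)$ and $K = e^\kappa$. By Theorem~\ref{thm:two}, $K$ is at most an absolute constant $K_0$, so all constants below are absolute. By Proposition~\ref{prop:kappa}, $F$ extends to $D_K$.

We may assume that $\kappa = \kappa^+(a) > 0$. Choose $\xi > 0$ and a subsequence which defines a limit pair $(V, \nu)$, and along which $k_n / n \to \xi$ and $n^{-1} \log |u_n(k_n)| \ge h(\xi) + \frac34 \kappa$. Let $U = V - h$. By~\eqref{eq:hartogs} and Lemma~\ref{lem:saddle},
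\[
 U(\xi) \ge \tfrac34 \kappa , \qquad U = 0 \text{ in } H_K .
\]
The Riesz measure of $U$ is $\mu = \rho + \tau - \nu'$, where $\tau$ is the restriction of $dt - \nu$ to $[-1, 0]$, and $\nu'$ is the restriction of $\nu$ to $\R \setminus [-1, 0]$. These three measures are nonnegative. By Lemma~\ref{lem:pair}\ref{pair:b}, their total masses satisfy
\begin{equation}
\label{eq:masses}
 \|\rho\| \le \|\nu'\| - \|\tau\| = \nu(\R) - 1 \le \eps .
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}
\label{eq:outer}
 \|\nu'\| \le \eps + C \sqrt{\eps \kappa} .
\end{equation}
Both $\mu$ and $\nu'$ vanish in $H_K$, and hence so do $\rho$ and $\tau$. Differentiating the representation of $U$ given by Lemma~\ref{lem:pair}\ref{pair:c}, we find that $\int (\zeta - \zeta_0)^{-1} \mu(d\zeta) = 0$ for $\zeta_0 \in H_K$. We use this for $2 \zeta_0 + 1 = \pm K^{-2}$ and subtract. The result is
\[
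 \int f \, d\mu = 0 , \qquad \text{where } f(\zeta) = \frac{1 - K^{-4}}{(2 \zeta + 1)^2 - K^{-4}} \, .
\]
Outside $H_K$ we have $|2 \zeta + 1| \ge 1 / K$, so $|f| \le K^2 + 1$ there. On $\R \setminus [-1, 0]$ we have $0 < f \le 1$. By~\eqref{eq:masses},
\[
 \int (f - 1) \, d\tau \le \|\nu'\| - \|\tau\| + (K^2 + 1) \|\rho\| \le (K^2 + 2) \eps .
\]
Let $d(t)$ be the distance from $t$ to $\{-1, 0\}$. Since $1 - K^{-4} \le 4 \kappa$, on $[-1, 0] \setminus H_K$ we have $f(t) - 1 \ge (1 - |2 t + 1|) / (4 \kappa) = d(t) / (2 \kappa)$. Since $\tau(dt) \le dt$, we also have $\int d(t) \, \tau(dt) \ge \|\tau\|^2 / 4$. Therefore $\|\tau\|^2 \le 8 (K^2 + 2) \eps \kappa$, and~\eqref{eq:outer} follows from~\eqref{eq:masses}.

\emph{Step 2.} The domain $T = \{\zeta : |1 + \zeta| - |\zeta| > K^{-2}\}$ is convex, it contains $[0, \infty)$, and its boundary lies in $H_K$. Let $P = \xi (1 + \xi)$, $2 \xi + 1 = \cosh \alpha$ and $\beta = \arccos K^{-2}$. Then $\sinh^2 \alpha = 4 P$, $\sin \beta \le 2 \sqrt{\kappa}$ and $\beta \le \pi \sqrt{\kappa}$. The point $\frac12 (\cosh(\alpha + i \beta) - 1)$ lies on $\partial T$, and its distance from $\xi$ is at most
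\[
 \tfrac12 \beta \, (\sinh^2 \alpha + \sin^2 \beta)^{1/2} \le r_0 , \qquad \text{where } r_0 = \pi \sqrt{\kappa (P + \kappa)} .
\]
So $T$ lies in a half-plane whose boundary is at distance at most $r_0$ from $\xi$. The Green function of this half-plane at the points $\xi$ and $t$ is at most $\log(1 + 2 r_0 / |t - \xi|)$.

Subtract from $U$ the Green potential, in this half-plane, of the restriction of $\nu$ to $[0, \infty)$. The difference is subharmonic in $T$, nonpositive on $\partial T$, and at most $C \log(2 + |\zeta|)$. By the Phragmén--Lindelöf principle it is nonpositive. Hence, for every $\eta \in (0, 1)$,
\begin{equation}
\label{eq:green}
 \tfrac34 \kappa \le \int_0^\infty \log \Bigl( 1 + \frac{2 r_0}{|t - \xi|} \Bigr) \nu(dt) \le J + \|\nu'\| \log \Bigl( 1 + \frac{2}{\eta} \Bigr) ,
\end{equation}
where $J = \int_\R \log^+(\eta r_0 / |t - \xi|) \, \nu(dt)$.

\emph{Step 3.} If $P \le \kappa$, then $\nu(dt) \le dt$ gives $J \le 2 \eta r_0 \le 9 \eta \kappa$.

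If $P > \kappa$, then $r_0 \le \pi \sqrt{2 \kappa P} \le C \xi$. Indeed, $\kappa < P \le 2 \xi$ when $\xi \le 1$, while $P \le 2 \xi^2$ and $\kappa \le \log K_0$ when $\xi > 1$. For small $\eta$ we can thus apply Lemma~\ref{lem:jensen} with $r = \eta r_0$ and $\kappa_1 = \frac34 \kappa$. It gives $J \le \frac14 \kappa + C \eta \kappa$.

In both cases $J \le \frac12 \kappa$ when $\eta$ is a small absolute constant. By~\eqref{eq:green} and~\eqref{eq:outer}, $\kappa \le C (\eps + \sqrt{\eps \kappa})$, and this implies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The inequality $\sigma \ge 1$ is contained in Lemma~\ref{lem:pair}\ref{pair:b}. Theorem~\ref{thm:one} for $\sigma \le \frac32$ and Theorem~\ref{thm:two} for $\frac32 < \sigma < 2$ give $e^{\kappa(a)} \le 1 + C (\sigma - 1) / (2 - \sigma)^2$. Proposition~\ref{prop:kappa} completes the proof.
\end{proof}

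\subsection{Generating functions holomorphic in the slit plane}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:B} and the symmetry of $b$, condition~\ref{main:c} says that $\kappa(a) = 0$. It is therefore equivalent to~\ref{main:d} by Proposition~\ref{prop:kappa}. The implication \ref{main:a}~$\Rightarrow$~\ref{main:d} follows from Theorem~\ref{thm:range}. For \ref{main:b}~$\Rightarrow$~\ref{main:a}, write $a = (a + \lambda b) - \lambda b$ with a non-exceptional $\lambda > 0$.

It remains to prove that \ref{main:d} implies~\ref{main:b}. For $n, k \ge 0$, the numbers $\lambda$ such that
\[
 |u_n(k) + \lambda B(n, k)| < e^{-\sqrt{n + k}} B(n, k)
\]
form an interval of length $2 e^{-\sqrt{n + k}}$. Every positive power of these lengths is summable over $(n, k)$. Hence the set of $\lambda$ which belong to infinitely many of the intervals has Hausdorff dimension zero.

Fix $\lambda$ outside this set, and outside the corresponding set for $\check a$. Let $\tilde a = a + \lambda b$. By~\eqref{eq:B},
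\[
 \liminf_{n \to \infty} \frac{1}{n} \log |\Delta^n \tilde a(\lfloor n \xi \rfloor)| \ge h(\xi) \qquad \text{for every } \xi > 0 .
\]
In particular, $\tilde a$ is not a polynomial. Its generating function extends to $D_1$. For any limit pair $(V, \nu)$ of $\tilde a$ and any $\xi > 0$, we can therefore use Lemma~\ref{lem:jensen} with $\kappa = \kappa_1 = 0$. It gives $\nu([\xi - \frac{r}{2}, \xi + \frac{r}{2}]) = O(r^2)$ as $r \to 0^+$. So the density of $\nu$ vanishes almost everywhere on $(0, \infty)$.

Since this holds for every limit pair, $\Delta^n \tilde a$ has $o(n)$ sign changes in $[0, R n]$ for each $R$. By symmetry, it has $o(n)$ sign changes in $[-R n, -n]$. At most $n + 1$ sign changes are located in $[-n, 0]$. Thus $\sigma(\tilde a) \le 1$, and equality holds by Theorem~\ref{thm:range}.
\end{proof}

\section{Proof of the sharpness theorem}
\label{sec:sharp}

Each sequence $a$ constructed below agrees with $b$ for $k < 0$, so $u_n$ has constant sign for $k < -n$. Hence $S_n(a)$ is at most $n + O(1)$ plus the number of sign changes of $u_n$ on $k \ge 0$. We write $N_j = 2^{9^j}$, so that $N_{j + 1} = N_j^9$.

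\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharp:a}]
Let $a(N_j) = b(N_j) + e^{-\sqrt{N_j}}$ for $j \ge 1$, and let $a = b$ elsewhere. The generating functions of $a$ and $b$ differ by $\sum_j e^{-\sqrt{N_j}} z^{N_j}$. This series is continuous on the closed unit disc, and by Hadamard's gap theorem $\T$ is its natural boundary. So $F$ is analytic on no arc of $\T$.

The $j$th added term affects $u_n(k)$ only for $N_j - n \le k \le N_j$, and by at most $2^n e^{-\sqrt{N_j}}$. Let $n$ be large and $N_j \ge n^3$. Then no other added term affects this range of $k$, and in this range
\[
 B(n, k) \ge (2 N_j)^{-n - 1} > 2^n e^{-\sqrt{N_j}} .
\]
Let $j$ be the last index with $N_j < n^3$. Then $N_{j - 1} < n^{1/3}$, and so $u_n(k) > 0$ for all $k \ge 0$ outside $[0, n^{1/3}] \cup [N_j - n, N_j]$. It follows that $S_n(a) \le 2 n + n^{1/3} + O(1)$. When $n = N_j^2$, we have $u_n(k) > 0$ for all $k > \sqrt{n}$, and then $S_n(a) \le n + \sqrt{n} + O(1)$.
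\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharp:b}]
By passing to the mirror image, we may assume that $|z_0| > 1$. Put $w = 1 / z_0$, $s = |w|$, $\vartheta = |\Arg w|$ and $\kappa = \log(|1 - w| / (1 - s))$. Then $0 < \kappa \le c (\sigma - 1)$, and we take $c \le \frac18$. For $k \ge 0$ let $a(k) = b(k) + \eps \re w^k$, where $\eps \in (0, 1]$ is so small that $a > 0$. Then $F$ has a pole at $z_0$. For $k \ge 0$ and suitable phases $\phi_n$,
\[
 u_n(k) = B(n, k) + \eps |1 - w|^n s^k \cos(k \vartheta + \phi_n) .
\]

Let $\xi = s / (1 - s)$, $P = \xi (1 + \xi)$, and $\psi(t) = h(t) - t \log s - \log(1 - s)$ for $t \ge 0$. The function $\psi$ is convex, it grows linearly, and $\psi(\xi) = \psi'(\xi) = 0$. By~\eqref{eq:B}, $u_n(k) < 0$ implies $\psi(k / n) < \kappa + n^{-1} \log(n + k + 1)$. For large $n$, this forces $k / n$ to lie in the interval $I = \{\psi \le 2 \kappa\}$.

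If $t \in I$ and $d = |t - \xi|$, then the formula for $h''$ gives $d^2 \le 4 \kappa (\xi + d)(1 + \xi + d)$. Since $\kappa \le \frac18$ and $\xi \le \sqrt{P}$, we get $d^2 \le 8 \kappa P + 8 \kappa d (1 + 2 \sqrt{P})$. Hence $|I| \le C (\kappa + \sqrt{\kappa P})$. On the other hand, \eqref{eq:arg} with $K' = e^\kappa$ gives $\vartheta \le \pi \min\{1, \sqrt{\kappa / P}\}$. Thus $\vartheta |I| \le C \kappa$, with $C$ absolute.

Now regard $k \ge 0$ as a real variable. The function $B(n, k)$ is log-convex in $k$. On an interval where the cosine is negative, its modulus is log-concave, so the points of that interval at which $u_n < 0$ form a subinterval. At most $n \vartheta |I| / (2 \pi) + 2$ such intervals meet $n I$. Therefore $S_n(a) \le n + C \kappa n + O(1)$. If $c$ is small enough, this is at most $\sigma n$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\ref{sharp:c}]
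Let $\eta = 2 \delta$. For $j \ge 2$, write $N = N_j$ and $d = d_j = \lceil \eta N_j \rceil$. Define $c_j(k) = 0$ for $k < N$, and
\[
 c_j(k) = \frac{d!}{2^j (4 N)^d} \, \frac{(k - N + 1)(k - N + 2) \cdots (k - N + d)}{(k + 1)(k + 2) \cdots (k + d + 1)} \qquad \text{for } k \ge N .
\]
Because of the zeroes of the numerator, this formula is valid for all $k \ge N - d$. The residue of the second fraction at $k = -i$ has modulus at most $(2 N)^d / ((i - 1)! \, (d + 1 - i)!)$, and these bounds add up to $(4 N)^d / d!$. Partial fractions therefore give
\[
 c_j(k) = \int_0^1 s^k p_j(s) \, ds \qquad \text{for } k \ge N - d ,
\]
where $p_j$ is a polynomial with $|p_j| \le 2^{-j}$ on $[0, 1]$. Let $a = b + \sum_{j \ge 2} c_j$. Then $b \le a \le \frac32 b$.

For $k \ge 0$ outside $I_j = [N_j - n, N_j - d_j)$, we have $|\Delta^n c_j(k)| \le 2^{-j} B(n, k)$. So $u_n(k) > 0$ for $k \ge 0$ outside $\bigcup_j I_j$. The interval $I_j$ is empty unless $N_j < n / \eta$. The last nonempty interval contains at most $\min\{n - \eta N_j, N_j\} \le n / (1 + \eta)$ nonnegative integers. The earlier ones lie to the left of $N_{j - 1} = o(n)$. Hence
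\[
 S_n(a) \le n + \frac{n}{1 + \eta} + o(n) \le (2 - \delta) n
\]
for large $n$, provided that $\delta < \frac12$.

Let $\tau = 2 \eta \log(4 e / \eta)$, which is less than $1 / e$ if $c$ is small. Take $n = \lceil \tau N_j \rceil$ and $k = N_j - n$, and let $j \to \infty$. Then $k / n \to \xi = 1 / \tau - 1$, and $h(\xi) \le \log \tau < -1$ by~\eqref{eq:h}. We have
\[
 |\Delta^n c_j(k)| = c_j(N) \ge \frac{(d!)^2}{2^j (4 N)^{2 d + 1}} \ge e^{-\tau N + o(N)} = e^{-n + o(n)} .
\]
The other terms contribute at most $\frac32 B(n, k) \le \tau^{n + o(n)}$ to $|u_n(k)|$, which is negligible in comparison. Thus $\kappa(a) \ge -1 - \log \tau$. By Proposition~\ref{prop:kappa}, $F$ does not extend to $D_K$ when $K < 1 / (e \tau)$. Finally, $1 / (e \tau) \ge c / (\delta \log(1 / \delta))$ if $c$ is small enough.
\end{proof}

\end{document}
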